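\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\stmod}{\operatorname{\underline{mod}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\Thick}{\operatorname{Thick}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Db}{\mathbf{D}^{b}}
\renewcommand{\L}{\Lambda}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
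\newcommand{\Y}{\mathcal Y}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\kos}{/\!\!/}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem{assumption}[lem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\begin{document}

\title{Orlov spectra of stable module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the stable module category of a finite group can have
  generators of arbitrarily large generation time. This happens in
  every positive characteristic $p$, and for $p\geqslant 5$ it happens
  for all blocks of symmetric groups of weight at least three. Koszul
  objects are used to carry slow generators from a $p$-local subgroup
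  to the whole group.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is concerned with the number of cones that are needed to
build the stable module category of a finite group from a generator.
For a given generator this number is finite. We ask whether it has a
bound that depends only on the group, and we show that in general it
does not.

The number in question is called the generation time. It goes back to
Bondal and Van den Bergh \cite{BV} and to Rouquier \cite{Ro}. The
generation times of all generators of a triangulated category form its
Orlov spectrum, and Orlov asked whether this set is bounded for the
derived category of a smooth quasi-projective scheme
\cite[Question~12]{Or}. Ma, Tu and Yang have recently shown that it is
unbounded for smooth complex projective varieties of dimension at
least two and for curves of genus at least two \cite{MTY}. Belmans
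adapted their argument to wild acyclic quivers; see
\cite[Remark~5.3]{MTY}.

For singularity categories, which include stable module categories,
the known results point the other way. Ballard, Favero and Katzarkov
proved that the spectrum is finite for isolated hypersurface
singularities \cite{BFK}, and Takahashi extended this to excellent
equicharacteristic isolated singularities which are uniformly dominant
\cite{Ta}; see also \cite{KT}. For finite groups the attention has
been on the least element of the spectrum, which is at least the
$p$-rank minus one \cite{Op,BIKO}. We know of no earlier work that
decides the analogue of Orlov's question for finite groups.

Let $k$ be an algebraically closed field of characteristic $p$. We
give a condition on the normaliser of an elementary abelian
$p$-subgroup of $G$ which forces the spectrum of $\stmod kG$ to be
infinite (Theorem~\ref{thm:groups}). Our main application is that,
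\emph{for $p\geqslant 5$, the stable module category of every block of
weight at least three of a symmetric group has infinite Orlov
spectrum} (Theorem~\ref{thm:symmetric}). In particular this holds for
$\stmod k\Sym_n$ whenever $n\geqslant 3p$. There are also soluble
examples for all primes, such as the group $C_2\times A_4\times A_4$
for $p=2$ (Example~\ref{ex:soluble}). We do not obtain a
classification of the groups with finite spectrum. For symmetric
groups, the stable categories of blocks of weight two and the primes
$2$ and $3$ are left open.

The proof has two parts. The first is the method of alternating
extensions of Ma, Tu and Yang \cite[\S3]{MTY}. They work with
cohomology sheaves, for which a stable module category offers no
direct substitute, but their induction applies to any homological
functor. A suitable functor is found on a $p$-local subgroup. The
second part deals with the passage to the whole group. One cannot just
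induce a slow generator, because the Mackey formula produces further
summands over which the method has no control. We therefore induce
only Koszul objects, for which these summands are not seen by the
functor. Koszul objects do not generate, and what is missing is
supplied by one more object on which the functor vanishes.

The paper is organised as follows. In
\S\S\ref{section:1}--\ref{section:2} we recall generation time and
construct slow generators for certain quivers, and \S\ref{section:3}
contains what we need about Koszul objects. These tools are applied in
\S\S\ref{section:4}--\ref{section:6} to finite dimensional algebras,
to finite groups, and to symmetric groups.

\section{Generation time}\label{section:1}

In this section we fix notation and recall the Orlov spectrum. In the
whole paper $k$ is an algebraically closed field, and algebras and
modules are finite dimensional over $k$.

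Let $\T$ be a triangulated category with suspension $\Sigma$. For
classes of objects $\X$ and $\Y$, write $\X*\Y$ for the class of
objects $z$ which fit into a triangle $x\to z\to y\to\Sigma x$ with
$x$ in $\X$ and $y$ in $\Y$. This operation is associative. For an
object $g$, let $[g]_1$ consist of the direct summands of finite
direct sums of shifts of $g$, let $[g]_{n+1}=[g]_n*[g]_1$, and let
$\gen g_n$ consist of the direct summands of objects in $[g]_n$. The
union of the $\gen g_n$ is the thick subcategory $\Thick(g)$ generated
by $g$. An exact functor $F$ takes $\gen g_n$ into $\gen{Fg}_n$, and
\begin{equation}\label{eq:mult}
h\in\gen g_c\quad\text{implies}\quad \gen h_m\subseteq\gen g_{cm};
\end{equation}
see \cite[\S2.2]{BV}.

\begin{defin}
An object $g$ is a \emph{generator} if $\Thick(g)=\T$. Its
\emph{generation time} is the least $n$ with $\gen g_{n+1}=\T$, if
there is one. The \emph{Orlov spectrum} of $\T$ is the set of all
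generation times.
\end{defin}

Let $\L$ be an algebra of Loewy length $l$. The radical filtration of
a complex shows that $\Db(\mod\L)=\gen{\L/\rad\L}_l$. If $\L$ is
selfinjective, we identify $\stmod\L$ with the Verdier quotient of
$\Db(\mod\L)$ by the perfect complexes \cite{Ri}. By \eqref{eq:mult},
every generator of either category has a finite generation time. Thus
the spectrum is infinite precisely when for each $n$ there is a
generator $g$ such that $\gen g_n$ is not the whole category.

\begin{lem}\label{lem:quotient}
Let $\L$ be selfinjective. If $\stmod\L$ has infinite Orlov spectrum,
then so has $\Db(\mod\L)$.
\end{lem}
\begin{proof}
If a module $g$ generates $\stmod\L$, then $g\oplus\L$ generates
$\Db(\mod\L)$. Its generation time is at least that of $g$, because
the quotient functor is essentially surjective.
\end{proof}

\section{Slow generators for quivers}\label{section:2}

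Here we construct the modules on which all our lower bounds are based.
The pattern of extensions in Lemma~\ref{lem:config} and the induction
in Proposition~\ref{prop:slow} are adapted from \cite[\S3]{MTY}.

\begin{defin}
A \emph{web} is a finite connected quiver $\Gamma$ such that
\begin{enumerate}[\rm(i)]
\item every vertex is a source or a sink,
\item for each arrow $a$, the quiver $\Gamma\setminus a$ obtained by
  deleting $a$ is connected,
\item the number of arrows exceeds the number of vertices by at least
  two.
\end{enumerate}
\end{defin}

Fix a web $\Gamma$, and denote by $S_v$ the simple representation at a
vertex $v$.

\begin{lem}\label{lem:config}
Let $n\geqslant 1$. There are pairwise non-isomorphic representations
$A_0,\ldots,A_n,B_1,\ldots,B_n$ of $\Gamma$ and exact sequences
\begin{gather*}
0\to A_{i-1}\to C_i\to B_i\to 0,\qquad
0\to A_i\to C'_i\to B_i\to 0\qquad(1\leqslant i\leqslant n),\\
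0\to A_n\to D_v\to S_v\to 0\qquad(v\text{ a source}),
\end{gather*}
with the following properties. Call $A_i$, $B_i$ \emph{small} and
$C_i$, $C'_i$, $D_v$ \emph{large}.
\begin{enumerate}[\rm(a)]
\item If $v$ is a source, then $S_v$ has no non-zero morphism to a
  small or a large representation.
\item Let $Z$ be small and let $0\to P\to X\to Q\to 0$ be one of the
  sequences above. Then $\Hom(Z,X)=0$ unless $Z=P$, and $\Hom(X,Z)=0$
  unless $Z=Q$.
\item A morphism between two small representations, or between two
  large ones, is zero or invertible.
\end{enumerate}
\end{lem}
\begin{proof}
Call a representation a \emph{line} if it has the space $k$ at each
vertex and a non-zero scalar at each arrow. On a connected quiver any
non-zero morphism between lines is invertible. For lines $X$ and $Y$
consider the standard exact sequence
\[0\to\Hom(X,Y)\to\bigoplus_v\Hom_k(X_v,Y_v)\to
\bigoplus_{a\colon v\to w}\Hom_k(X_v,Y_w)\to\Ext^1(X,Y)\to 0.\]
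By (iii) we have $\dim\Ext^1(X,Y)\geqslant 2$. Let
$[a]\subseteq\Ext^1(X,Y)$ be the image of the summand indexed by $a$.
It is one-dimensional provided that every morphism $X\to Y$ over
$\Gamma\setminus a$ is a morphism over $\Gamma$. By (ii) this is the
case when $X=Y$, and also when $X$ and $Y$ are not isomorphic over
$\Gamma\setminus a$.

The underlying graph of each $\Gamma\setminus a$ contains a cycle. The
monodromy of a line around this cycle is an isomorphism invariant, and
it is a non-constant Laurent monomial in the scalars. As $k$ is
infinite, we can choose lines $A_0,\ldots,A_n,B_1,\ldots,B_n$ which
are pairwise non-isomorphic over every $\Gamma\setminus a$. This gives
(c) for small representations.

For each source $v$ choose an arrow $a_v$ starting at $v$. Form $D_v$
from $A_n$ by adding one basis vector at $v$, which is sent to a
non-zero vector by $a_v$ and to zero by all other arrows. For small
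$Z$ the connecting map
\begin{equation}\label{eq:connecting}
k\simeq\Hom(Z,S_v)\to\Ext^1(Z,A_n)
\end{equation}
has image $[a_v]$, so it is injective. In particular the sequence
defining $D_v$ does not split. Choose non-split extensions $C_i$ and
$C'_i$ in such a way that the class of $C'_n$ lies in none of the
one-dimensional subspaces $[a_v]$ of $\Ext^1(B_n,A_n)$.

(a) We have $\Hom(S_v,Z)=0$ for small $Z$, since $a_v$ acts
injectively on $Z_v$. The claim follows for $C_i$ and $C'_i$, and it
follows for $D_u$ because its sequence does not split.

(b) The connecting maps $\Hom(Z,Q)\to\Ext^1(Z,P)$ and
$\Hom(P,Z)\to\Ext^1(Q,Z)$ are injective, by \eqref{eq:connecting} and
because the sequences do not split. Hence $\Hom(Z,X)=\Hom(Z,P)$ and
$\Hom(X,Z)=\Hom(Q,Z)$.

(c) Let $f\colon X\to\tilde X$ be a morphism between large
representations, with end terms $P,Q$ and $\tilde P,\tilde Q$. By the
proof of (b) it induces $f'\colon P\to\tilde P$ and
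$f''\colon Q\to\tilde Q$. If $f'=0$, then $f=0$, because
$\Hom(Q,\tilde X)=0$ by (a) and (b). Otherwise $f'$ is invertible, and
$f''\neq 0$ since the sequence for $X$ does not split. Suppose that
$f''$ is not invertible. Then $Q$ is small and $\tilde Q=S_v$ for some
$v$. Thus $\tilde X=D_v$ and $P=A_n$, so that $X=C'_n$. But then the
class of $C'_n$ lies in $[a_v]$, contrary to its choice. So $f''$ is
invertible, and hence so is $f$.
\end{proof}

For a set $\X$ of modules over some algebra, let $\Filt\X$ be the
class of modules having a finite filtration with factors in $\X$. The
next lemma is \cite[Lemma~A.1]{MTY}, a variant of an argument of
Ringel \cite[\S1]{Rin}. We include the short proof.

\begin{lem}\label{lem:filt}
Suppose that every morphism from a module in $\X$ to a module in $\Y$
is zero or invertible. Let $f\colon X\to Y$ with $X$ in $\Filt\X$ and
$Y$ in $\Filt\Y$. Then $\Ker f$ is in $\Filt\X$ and $\Coker f$ is in
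$\Filt\Y$.
\end{lem}
\begin{proof}
Use induction on the length of a filtration of $X$, and let $X_1$ be
its first term. If $f(X_1)=0$, the claim follows from that for
$X/X_1\to Y$. Otherwise let $Y_j$ be the first term of a filtration of
$Y$ which contains $f(X_1)$. Then $X_1\to Y_j/Y_{j-1}$ is invertible.
Hence $Y/f(X_1)$ is in $\Filt\Y$, and $X/X_1\to Y/f(X_1)$ has the same
kernel and cokernel as $f$.
\end{proof}

With the representations from Lemma~\ref{lem:config} we put
\[M_n=A_0\oplus\bigoplus_{i=1}^n(C_i\oplus C'_i)\oplus\bigoplus_v D_v.\]

\begin{prop}\label{prop:slow}
Let $\Theta\to k\Gamma$ be a surjective homomorphism of algebras, and
let $v$ be a source of $\Gamma$.
\begin{enumerate}[\rm(a)]
\item The module $M_n$ is a generator of $\Db(\mod k\Gamma)$.
\item Let $H\colon\T\to\mod\Theta$ be a homological functor, and let
  $g$ be an object with $H(\Sigma^ig)$ in $\add M_n$ for all $i$. Then
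  $\Hom_\Theta(S_v,H(x))=0$ for all $x$ in $\gen g_n$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The subcategory $\Thick(M_n)$ contains in turn
$A_0,B_1,A_1,\ldots,B_n,A_n$, and then $S_u$ for every source $u$. The
kernel of the epimorphism from $A_n$ to the sum of these $S_u$ is the
sum of the remaining simple modules.

(b) We work in $\mod\Theta$, which contains $\mod k\Gamma$ as a full
subcategory. For $0\leqslant j\leqslant n-1$ let
\[\B_j=\{A_0,\ldots,A_j,B_1,\ldots,B_{j+1}\}\cup
\{C'_i\mid i\geqslant j+1\}\cup\{C_i\mid i\geqslant j+2\}\cup\{D_u\}_u\]
and $\W_j=\Filt\B_j$. Then
$\add M_n\subseteq\W_0\subseteq\cdots\subseteq\W_{n-1}$.

Let $j\leqslant n-2$, and let $f\colon X\to Y$ with $X$ in $\add M_n$
and $Y$ in $\W_j$. We claim that $\Ker f$ and $\Coker f$ are in
$\W_{j+1}$. Write $X=X'\oplus X''$, where $X'$ is a sum of copies of
the $D_u$ and of the $C_i,C'_i$ with $i\geqslant j+2$, and $X''$ is a
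sum of copies of the other summands of $M_n$. By
Lemma~\ref{lem:config}, a morphism from an indecomposable summand of
$X'$ to a module in $\B_j$ is zero or invertible. So
Lemma~\ref{lem:filt} shows that the restriction $f'\colon X'\to Y$ has
its kernel and cokernel in $\W_j$, and hence in $\W_{j+1}$. Next,
$X''$ is filtered by $A_0,\ldots,A_{j+1},B_1,\ldots,B_{j+1}$. The
large modules in $\B_{j+1}$ have left hand terms $A_i$ with
$i\geqslant j+2$; for $D_u$ this uses $j\leqslant n-2$. Thus
Lemmas~\ref{lem:config} and \ref{lem:filt} also apply to the induced
map $f''\colon X''\to\Coker f'$, and its kernel and cokernel are in
$\W_{j+1}$. The claim follows, since $\Coker f=\Coker f''$ and there
is an exact sequence
\[0\to\Ker f'\to\Ker f\to\Ker f''\to 0.\]

Now we show by induction that $H$ takes $[g]_{j+1}$ into $\W_j$ for
$j\leqslant n-1$. This is clear for $j=0$. An object $x$ in
$[g]_{j+2}$ fits into a triangle $g'\to y\to x\to\Sigma g'$ with $g'$
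in $[g]_1$ and $y$ in $[g]_{j+1}$, which gives an exact sequence
\[0\to\Coker\big(H(g')\to H(y)\big)\to H(x)\to
\Ker\big(H(\Sigma g')\to H(\Sigma y)\big)\to 0.\]
The claim shows that $H(x)$ is in $\W_{j+1}$.

Consequently, if $x$ is in $\gen g_n$, then $H(x)$ is a direct summand
of a module in $\W_{n-1}$. The functor $\Hom_\Theta(S_v,-)$ vanishes
on $\W_{n-1}$ by Lemma~\ref{lem:config}~(a).
\end{proof}

\section{Koszul objects and thick subcategories}\label{section:3}

The aim of this section is to approximate an object by objects from a
given thick subcategory, with an error that is torsion for a central
ring action.

Let a graded-commutative ring $R$ act centrally on $\T$. Such an
action is obtained when a triangulated tensor category acts on $\T$
and $R$ is the graded endomorphism ring of its tensor identity
\cite[\S2]{BKSS}. An element $\zeta$ of even degree $d$ gives a
natural morphism $\Sigma^{-d}x\to x$, and its cone is the \emph{Koszul
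object} $x\kos\zeta$. It lies in $\gen x_2$, it is annihilated by
$\zeta^2$, and it is isomorphic to $x\oplus\Sigma^{1-d}x$ when $\zeta$
annihilates $x$ \cite[Proposition~3.6]{BKSS}. Koszul objects on a
sequence are defined by iteration.

Fix $\zeta_1,\ldots,\zeta_r$ in $R$ of even degrees. Call an object
\emph{torsion} if it is annihilated by a power of each $\zeta_i$. The
torsion objects form a thick subcategory $\cS$. Factorisations of the
following kind are well known; compare \cite[Proposition~6.5]{BKSS}
and \cite{BIK}.

\begin{lem}\label{lem:factor}
Every morphism $f\colon x\to y$ with $y$ in $\cS$ factors through an
object in $\Thick(x)\cap\cS$.
\end{lem}
\begin{proof}
Choose $t$ such that each $\zeta_i^t$ annihilates $y$. By naturality
$f$ factors through $x\kos\zeta_1^t$. Repeating this, we find that it
factors through $x\kos(\zeta_1^t,\ldots,\zeta_r^t)$.
\end{proof}

The lemma implies that $\cS$ commutes with every thick subcategory, in
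the sense studied by Krause \cite{Kr}. We use this as follows.

\begin{prop}\label{prop:approx}
Let $\U$ be a thick subcategory of $\T$, and let $x$ be in
$\Thick(\U\cup\cS)$. Then there is a triangle
$u\to x\oplus\Sigma x\to y\to\Sigma u$ with $u$ in $\U$ and $y$ in
$\cS$.
\end{prop}
\begin{proof}
First we show that $\cS*\U\subseteq\U*\cS$. Let
$y\to z\to u\to\Sigma y$ be a triangle with $y$ in $\cS$ and $u$ in
$\U$. By Lemma~\ref{lem:factor} its last morphism factors through an
object $u''$ in $\U\cap\cS$. Form a triangle
$u'\to u\to u''\to\Sigma u'$. Then $u'$ is in $\U$, and $u'\to u$
lifts to $u'\to z$. By the octahedral axiom the cone of this lift is
an extension of $u''$ by $y$, so it lies in $\cS$.

It follows that $\U*\cS$ is closed under extensions, and so it is a
triangulated subcategory. Hence it contains $x\oplus x'$ for some
$x'$. It then contains the cone of the endomorphism $0\oplus 1_{x'}$,
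which is $x\oplus\Sigma x$.
\end{proof}

\section{Finite dimensional algebras}\label{section:4}

We now apply Proposition~\ref{prop:slow} to derived categories of
algebras and to stable categories of tensor products. This already
gives examples of finite groups for all primes.

The quiver of an algebra $\L$ has the simple modules as vertices and
$\dim\Ext^1_\L(S,S')$ arrows from $S$ to $S'$. We say that $\L$
\emph{contains the web} $\Gamma$ if $\Gamma$ is a subquiver, not
necessarily full, of this quiver. In that case we use the following
notation. Replace $\L$ by its basic algebra, let $e$ be the sum of the
primitive idempotents at the vertices of $\Gamma$, and let
$\Theta=e\L e$. As $\Gamma$ has no paths of length two, sending all
other vertices and arrows to zero defines a surjection
$\L\to k\Gamma$. It restricts to a surjection $\Theta\to k\Gamma$. Let
$W$ be the sum of the simple $\L$-modules which are not vertices of
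$\Gamma$, and fix a source $v$. Then $eW=0$ and $eM_n=M_n$, and
$M_n\oplus W$ generates $\Db(\mod\L)$ by
Proposition~\ref{prop:slow}~(a).

\begin{thm}\label{thm:derived}
If $\L$ contains a web, then $\Db(\mod\L)$ has infinite Orlov
spectrum.
\end{thm}
\begin{proof}
Apply Proposition~\ref{prop:slow}~(b) to the functor
$\Hom(\L e,-)=eH^0(-)$. It shows that $S_v$ is not in
$\gen{M_n\oplus W}_n$.
\end{proof}

Let $\L'$ and $\L$ be selfinjective. We write $\boxtimes$ for the
tensor product over $k$, with values in complexes over
$\L'\otimes_k\L$.

\begin{lem}\label{lem:kuenneth}
Let $U$ and $V$ be $\L'$-modules, and let $T$ and $X$ be in
$\Db(\mod\L)$ with $T$ perfect. There are isomorphisms, natural in
$T$,
\[\bigoplus_j\uHom_{\L'}(U,\Sigma^{i-j}V)\otimes_k\Hom(T,\Sigma^jX)
\simeq\uHom_{\L'\otimes\L}(U\boxtimes T,\Sigma^i(V\boxtimes X)).\]
\end{lem}
\begin{proof}
The functor $-\boxtimes T$ preserves perfect complexes, so it passes
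to the stable categories. Thus
$\varphi\otimes\psi\mapsto(V\boxtimes\psi)\circ(\varphi\boxtimes T)$
defines a natural map from left to right. For $T=\L$ it is bijective,
because $-\boxtimes\L$ is left adjoint to restriction and the
restriction of $V\boxtimes X$ is
$\bigoplus_j\Sigma^{-j}V\otimes_kH^j(X)$. Both sides are cohomological
in $T$, so the map is bijective for all $T$ in $\Thick(\L)$.
\end{proof}

\begin{thm}\label{thm:product}
Let $\L'$ and $\L$ be selfinjective. If $\L'$ is not semisimple and
$\L$ contains a web, then $\stmod(\L'\otimes_k\L)$ has infinite Orlov
spectrum.
\end{thm}
\begin{proof}
Let $V$ be the sum of the simple $\L'$-modules. Then
$g=V\boxtimes(M_n\oplus W)$ is a generator, since $\Thick(g)$ contains
all simple modules. Let $H=\uHom(V\boxtimes\L e,-)$, with values in
$\mod\Theta$. By Lemma~\ref{lem:kuenneth} each $H(\Sigma^ig)$ is a sum
of copies of $M_n$, while $H(V\boxtimes S_v)$ is a non-zero sum of
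copies of $S_v$. So $V\boxtimes S_v$ is not in $\gen g_n$, by
Proposition~\ref{prop:slow}~(b).
\end{proof}

\begin{example}\label{ex:soluble}
In characteristic two the algebra $kA_4$ has three simple modules,
with an arrow in each direction between any two of them. The quiver of
$k(A_4\times A_4)$ therefore contains a square grid with nine vertices
and twelve arrows, oriented so that each vertex is a source or a sink.
This is a web. Hence $\stmod k(C_2\times A_4\times A_4)$ has infinite
Orlov spectrum.

In odd characteristic $p$, let $D$ be the dihedral group of order
$2p$. Then $kD$ has two simple modules, with an arrow in each
direction. So $k(D^3)$ contains a web formed by the eight vertices and
twelve edges of a cube, and $\stmod k(C_p\times D^3)$ has infinite
Orlov spectrum.
\end{example}

\section{Finite groups}\label{section:5}

In this section the direct product is only required to occur as a
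$p$-local subgroup. Let $k$ have characteristic $p>0$, and let $G$ be
a finite group. We keep the following hypotheses until the end of the
section.

\begin{assumption}\label{ass:local}
There is an elementary abelian $p$-subgroup $E\neq 1$ of $G$ with the
following properties.
\begin{enumerate}[(1)]
\item The normaliser $N=N_G(E)$ is a direct product $K\times L$ with
  $E\leqslant K$, and no other $G$-conjugate of $E$ is contained in
  $K$.
\item Some block $b$ of $kL$ is derived equivalent to an algebra $\L$
  containing a web $\Gamma$.
\item The simple $\L$-modules which are not vertices of $\Gamma$,
  together with $\L$, generate $\Db(\mod\L)$.
\end{enumerate}
\end{assumption}

We use (2) to view $\Db(\mod\L)$ as a direct factor of $\Db(\mod kL)$.
Thus $M_n$, $S_v$ and $T=\L e$ become complexes of $kL$-modules, and
$T$ is perfect. We enlarge $W$ by the simple $kL$-modules outside $b$.
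Then $\Hom(T,\Sigma^jW)=0$ for all $j$, and
\begin{equation}\label{eq:generation}
\Thick(M_n\oplus W)=\Db(\mod kL)=\Thick(kL\oplus W).
\end{equation}
Let $V$ be the sum of the simple $kK$-modules.

Choose a non-projective $kE$-module $U$ whose restriction to every
proper subgroup is projective. For instance, take a module whose
support variety is a line not contained in the variety of any proper
subgroup; see \cite[II, Chapter~5]{Be}. Define a homological functor
\[H=\uHom_{k(E\times L)}(U\boxtimes T,-)\colon
\stmod k(E\times L)\to\mod\Theta,\]
and put $H^*(x)=\bigoplus_iH(\Sigma^ix)$. We apply $H$ to modules over
$N$ and $G$ by restriction. For a $kK$-module $V'$ and $X$ in
$\Db(\mod kL)$, Lemma~\ref{lem:kuenneth} gives
\begin{equation}\label{eq:H}
H(\Sigma^i(V'\boxtimes X))\simeq
\bigoplus_j\uHom_{kE}(U,\Sigma^{i-j}V')\otimes_k\Hom(T,\Sigma^jX).
\end{equation}

\begin{lem}\label{lem:vanish}
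Suppose that the restriction of $x$ to $E$ is a direct summand of a
sum of modules induced from proper subgroups. Then $H^*(x)=0$.
\end{lem}
\begin{proof}
By adjunction and the choice of $U$ we have
$\uHom(U\boxtimes kL,\Sigma^ix)\simeq\uHom_{kE}(U,\Sigma^ix)=0$ for
all $i$. Now use that $T$ is in $\Thick(kL)$.
\end{proof}

The tensor category $\Db(\mod kL)$ acts on $\stmod kN$ by inflation
followed by $\otimes_k$, so the cohomology ring of $L$ acts centrally.
Choose a homogeneous system of parameters $\zeta_1,\ldots,\zeta_r$ of
positive even degrees for this ring, and let
$\cS\subseteq\stmod kN$ be the subcategory of torsion objects. For
$t\geqslant 1$ the complex $P_t=k\kos(\zeta_1^t,\ldots,\zeta_r^t)$ of
$kL$-modules has trivial variety, and so it is perfect; see \cite{BC}
or \cite[Proposition~3.7 and Theorem~8.1]{BKSS}. Put $P=P_1$. Then $P$
is in $\gen k_c$ with $c=2^r$.

Write $\Ind$ and $\Res$ for induction and restriction between $N$ and
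$G$. For a $kN$-module $y$ there is a natural decomposition
$\Res\Ind y=y\oplus y'$, where $y'$ is the sum of the subspaces
$h\otimes y$ over the cosets $hN\neq N$. The projection onto $y$ is
the counit of the adjunction in which $\Ind$ is right adjoint to
$\Res$. The use of a condition on varieties to dispose of $y'$ is
familiar from Benson's work \cite{Be2}.

\begin{lem}\label{lem:mackey}
\begin{enumerate}[\rm(a)]
\item $\cS=\Thick(V\boxtimes kL)$.
\item If $y$ is in $\cS$, then $H^*(y')=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Each $\zeta_i$ annihilates $kL$, and hence $V\boxtimes kL$.
Conversely, a torsion object $y$ is a direct summand of $y\otimes P_t$
for large $t$. So it lies in the thick subcategory generated by
$y\otimes kL\simeq y|_K\boxtimes kL$, and this module is in
$\Thick(V\boxtimes kL)$.

(b) The functor $y\mapsto y'$ is exact and preserves projectives, so
by (a) we may assume that $y=V\boxtimes kL$. This module is induced
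from $K$. By the Mackey formula, the restriction of $y'$ to $E$ is
then a sum of modules induced from subgroups $E\cap hKh^{-1}$ with $h$
not in $N$. These subgroups are proper by
Assumption~\ref{ass:local}~(1). Now apply Lemma~\ref{lem:vanish}.
\end{proof}

The next result provides the part of a generator which cannot be
obtained by inducing torsion objects.

\begin{prop}\label{prop:invisible}
There is an object $w$ in $\stmod kG$ such that $H^*(w)=0$ and
$w\oplus\Ind(V\boxtimes kL)$ is a generator.
\end{prop}
\begin{proof}
Let $\U$ be the thick subcategory of $\stmod kN$ on which $H^*$
vanishes. It contains $V\boxtimes W$ by \eqref{eq:H}. By
\eqref{eq:generation}, the subcategory $\Thick(\U\cup\cS)$ contains
$V\boxtimes X$ for all $X$ in $\Db(\mod kL)$. So it contains every
simple $kN$-module and equals $\stmod kN$.

Let $x$ be the sum of the simple $kG$-modules.
Proposition~\ref{prop:approx} gives a morphism
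$f\colon\Res(x\oplus\Sigma x)\to y$ with $y$ in $\cS$ and $H^*(f)$
invertible. Complete its adjoint $\tilde f$ to a triangle
\[w\to x\oplus\Sigma x\xrightarrow{\tilde f}\Ind y\to\Sigma w.\]
The morphism $f$ is the composite of $\Res\tilde f$ with the
projection $y\oplus y'\to y$. Hence $H^*(\tilde f)$ is invertible by
Lemma~\ref{lem:mackey}~(b), and $H^*(w)=0$. By
Lemma~\ref{lem:mackey}~(a) the thick subcategory generated by
$w\oplus\Ind(V\boxtimes kL)$ contains $\Ind y$, and therefore $x$.
\end{proof}

We can now prove the general criterion. In part (b), $\Br_E$ denotes
the Brauer homomorphism, and $1_B$ denotes the identity of a block
$B$.

\begin{thm}\label{thm:groups}
Suppose that Assumption~\textup{\ref{ass:local}} holds.
\begin{enumerate}[\rm(a)]
\item The category $\stmod kG$ has infinite Orlov spectrum.
\item Suppose also that $C_G(E)=E\times L$, and let $B$ be the block
  of $kG$ with $\Br_E(1_B)1_b\neq 0$. Then $\stmod B$ has infinite
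  Orlov spectrum.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Put
\[y_n=V\boxtimes((M_n\oplus W)\otimes P)\qquad\text{and}\qquad
g_n=w\oplus\Ind y_n.\]
The object $y_n$ is in $\cS$, because $P$ is perfect. By
\eqref{eq:generation} the thick subcategory generated by
$(M_n\oplus W)\otimes P$ contains $kL\otimes P$, which is a non-zero
sum of shifts of $kL$. So $\Thick(g_n)$ contains
$\Ind(V\boxtimes kL)$, and $g_n$ is a generator by
Proposition~\ref{prop:invisible}.

We have $\Res g_n=\Res w\oplus y_n'\oplus y_n$. As $P$ is in
$\gen k_c$, this object lies in $\gen{h_n}_c$, where
\[h_n=\Res w\oplus y_n'\oplus(V\boxtimes(M_n\oplus W)).\]
The functor $H^*$ vanishes on $\Res w$, on $y'_n$ and on
$V\boxtimes W$. Hence \eqref{eq:H} shows that $H(\Sigma^ih_n)$ is in
$\add M_n$ for all $i$. From \eqref{eq:mult} and
Proposition~\ref{prop:slow}~(b) we obtain
\begin{equation}\label{eq:obstruction}
\Hom_\Theta(S_v,H^*(x))=0\quad\text{for all $x$ in $\gen{g_n}_m$,
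whenever $cm\leqslant n$.}
\end{equation}

Let $z=\Ind(k\boxtimes(S_v\otimes P))$, and consider the
$\Theta$-module $\bigoplus_j\Hom(T,\Sigma^j(S_v\otimes P))$. All its
composition factors are isomorphic to $S_v$, since $S_v\otimes P$ is
in $\Thick(S_v)$. It is non-zero: the complex $S_v\otimes P$ is
obtained from $S_v$ by forming $r$ Koszul objects, and at no stage can
an element of positive degree act bijectively on a non-zero finite
dimensional graded space. Moreover $\uHom_{kE}(U,k)\neq 0$, because
$U$ is not projective. By Lemma~\ref{lem:mackey}~(b) and \eqref{eq:H}
it follows that $\Hom_\Theta(S_v,H^*(z))\neq 0$. So $z$ is not in
$\gen{g_{cm}}_m$ for any $m$, which proves (a).

(b) Let $x$ be a module in a block $B'\neq B$. Then
$\Br_E(1_{B'})1_b=0$. Nagao's theorem \cite[I, \S6.3]{Be} says that no
indecomposable summand of the $kC_G(E)$-module $(1-\Br_E(1_{B'}))x$
has a vertex containing $E$. In particular this holds for $1_bx$. As
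$E$ is central in $C_G(E)$, Lemma~\ref{lem:vanish} applies to $1_bx$.
Since $T$ belongs to $b$, we get $H^*(x)=H^*(1_bx)=0$.

Thus $H^*(1_Bz)=H^*(z)$. The object $1_Bg_{cm}$ generates $\stmod B$,
and by \eqref{eq:obstruction} the object $1_Bz$ is not in
$\gen{1_Bg_{cm}}_m$.
\end{proof}

\section{Symmetric groups}\label{section:6}

In this last section we verify Assumption~\ref{ass:local} for
symmetric groups. The field $k$ has characteristic $p\geqslant 5$.

A block of $k\Sym_n$ is determined by its $p$-core $\kappa$, and its
weight is $(n-|\kappa|)/p$. Let $Z$ be the principal block of
$k\Sym_p$. Its Brauer tree is a line, so its simple modules
$S_1,\ldots,S_{p-1}$ can be numbered in such a way that
$\Ext^1_Z(S_i,S_j)\neq 0$ for $|i-j|=1$. Let
\[\L=(Z\otimes_kZ)\rtimes\Sym_2,\]
the principal block of $k(\Sym_p\wr\Sym_2)$. Some block of weight two
is Morita equivalent to $\L$ by Chuang and Kessar \cite{CK}, and any
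two blocks of weight two are derived equivalent by Chuang and Rouquier
\cite{CR}. So all of them are derived equivalent to $\L$.

For complexes $X$ and $Y$ of $Z$-modules, write $X\circ Y$ for the
complex of $\L$-modules induced from $X\boxtimes Y$. Note that
$X\circ Y\simeq Y\circ X$. The simple $\L$-modules are the modules
$S_i\circ S_j$ with $i<j$ and the two summands $S_i^+$ and $S_i^-$ of
each $S_i\circ S_i$. Here $S_i^\pm$ is $S_i\boxtimes S_i$, with the
transposition acting as plus or minus the flip.

\begin{lem}\label{lem:web}
The algebra $\L$ contains a web whose vertices are $S_2^+$, $S_3^+$
and the modules $S_i\circ S_j$ with $1\leqslant i<j\leqslant 4$.
\end{lem}
\begin{proof}
Write $ij$ for $S_i\circ S_j$ and $ii$ for $S_i^+$. Induction from
$Z\otimes_kZ$ is left and right adjoint to restriction. With the
K\"unneth formula this shows that there are arrows in both directions
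between $ij$ and $i'j'$ whenever $|i-i'|+|j-j'|=1$. Keep one arrow for
each such pair, starting at the vertex with odd sum. This gives eight
vertices and ten arrows, which make up the three squares
\[(12,13,23,22),\qquad(13,14,24,23),\qquad(23,24,34,33).\]
The quiver is connected and each arrow lies on a square, so it is a
web.
\end{proof}

To check condition (3) we need the following known fact.

\begin{lem}\label{lem:cyclic}
For each $i$, the module $S_i\oplus Z$ generates $\Db(\mod Z)$.
\end{lem}
\begin{proof}
A Sylow $p$-subgroup of $\Sym_p$ has trivial intersection with its
other conjugates. So restriction identifies $\stmod Z$ with
$\stmod k(C_p\rtimes C_{p-1})$. The indecomposable objects of the
latter category are uniserial modules $X$ of dimension less than $p$,
and $\Omega^2X\simeq X\otimes\varepsilon$ for a generator
$\varepsilon$ of the character group of $C_{p-1}$. Hence every thick
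subcategory is closed under tensoring with simple modules, and so with
all modules. As $k$ is a direct summand of $X\otimes X^*$, the only
non-zero thick subcategory is the whole category.
\end{proof}

\begin{prop}\label{prop:wreath}
The modules $\L$, $S_1^+$ and $S_1^-,\ldots,S_{p-1}^-$ together
generate $\Db(\mod\L)$.
\end{prop}
\begin{proof}
Let $\U$ be the thick subcategory which they generate. The trivial
$k\Sym_p$-module is periodic, so there is an exact sequence
$0\to k\to Q_{d-1}\to\cdots\to Q_0\to k\to 0$ with $d$ even and all
$Q_l$ projective. Let $Q$ be the complex formed by the $Q_l$, and let
$F(X)$ be the component of $X\otimes Q$ in the block $Z$. The exact
functor $F$ sends $Z$ to $Z\oplus\Sigma^{d-1}Z$. Therefore the perfect
complexes $F_i=F(S_i)$ generate a thick subcategory containing $Z$.

Fix $i$, and let $Y$ be obtained from $F_i$ by adjoining the kernel
$S_i$ of its first differential in degree $-d$. Then $Y$ is
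quasi-isomorphic to $S_i$, and $Y/F_i=\Sigma^dS_i$. There is an exact
sequence of complexes
\[0\to F_i\boxtimes F_i\to(F_i\boxtimes Y)\oplus(Y\boxtimes F_i)\to
Y\boxtimes Y\to(Y/F_i)\boxtimes(Y/F_i)\to 0,\]
with first map $t\mapsto(t,-t)$. It becomes a sequence over $\L$ when
the transposition acts by the graded flip on the first term and by
minus the graded flip on the other three. The first term is perfect,
since $p$ is odd. The last two terms are quasi-isomorphic to shifts of
$S_i^-$, since $d$ is even. The second term is quasi-isomorphic to
$F_i\circ S_i$, which is therefore in $\U$.

The complex $F_i\circ Z$ is perfect. So Lemma~\ref{lem:cyclic} shows
that $F_i\circ X$ is in $\U$ for all $X$ in $\Db(\mod Z)$. This holds
for each $i$, and hence $Z\circ X$ is in $\U$ for all $X$. Now
$S_1\circ S_1=S_1^+\oplus S_1^-$ is in $\U$. Applying
Lemma~\ref{lem:cyclic} first in one variable and then in the other, we
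find that $X\circ X'$ is in $\U$ for all $X$ and $X'$. Thus $\U$
contains all simple $\L$-modules.
\end{proof}

Our main application follows.

\begin{thm}\label{thm:symmetric}
Let $p\geqslant 5$, and let $B$ be a block of $k\Sym_n$.
\begin{enumerate}[\rm(a)]
\item If $B$ has weight at least three, then $\stmod B$ has infinite
  Orlov spectrum.
\item If $B$ has weight at least two, then $\Db(\mod B)$ has infinite
  Orlov spectrum.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Let $B$ have core $\kappa$ and weight $j+2$, and put $m=n-jp$. Let
$E$ be generated by $j$ disjoint $p$-cycles. Its centraliser in
$\Sym_n$ is $E\times\Sym_m$, and its normaliser is $K\times\Sym_m$
with $K=(C_p\rtimes C_{p-1})\wr\Sym_j$. An element of $K$ outside the
base group moves at least $2p$ points. So every $p$-cycle in $K$ lies
in the base group, and hence in $E$. A conjugate of $E$ is generated
by $p$-cycles, and therefore Assumption~\ref{ass:local}~(1) holds with
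$L=\Sym_m$.

Let $b$ be the block of $k\Sym_m$ with core $\kappa$. It has weight
two, so conditions (2) and (3) hold by Lemma~\ref{lem:web} and
Proposition~\ref{prop:wreath}. Finally, the Brauer homomorphism for
symmetric groups preserves cores, in the sense that
$\Br_E(1_B)=1_b$ in $k(E\times\Sym_m)$; see \cite{Pu}. The assertion
now follows from Theorem~\ref{thm:groups}~(b).

(b) For weight two use the derived equivalence with $\L$, together
with Lemma~\ref{lem:web} and Theorem~\ref{thm:derived}. For larger
weights use (a) and Lemma~\ref{lem:quotient}.
\end{proof}

\begin{cor}
Let $p\geqslant 5$. The Orlov spectrum of $\stmod k\Sym_n$ is finite
for $n<2p$ and infinite for $n\geqslant 3p$.
\end{cor}
\begin{proof}
For $n<2p$ the Sylow $p$-subgroups are cyclic. So there are only
finitely many indecomposable modules, and only finitely many
subcategories of the form $\gen g_1$. For $n\geqslant 3p$ the
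principal block has weight at least three, and its stable category is
a direct factor of $\stmod k\Sym_n$.
\end{proof}

\begin{remark}
The argument says nothing about the stable category of a block of
weight two. In that case the relevant block of $kL$ has weight at most
one, and it contains no web.
\end{remark}

\end{document}
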